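\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}{Problem}
\newtheorem{condition}[lemma]{Condition}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\der}{\partial}
\newcommand{\gam}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\bu}{\mathbf u}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bff}{\mathbf f}
\newcommand{\rx}{{\rm x}}
\newcommand{\en}{{\rm en}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fsn}{\mathfrak f_{\rm sn}}
\newcommand{\Tac}{\mathcal T_{\rm acc}}

\begin{document}

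\title[Accelerating transonic Euler-Poisson flows]
{A short proof of the structural stability of accelerating transonic Euler-Poisson flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bae, Duan and Xie proved that nearly sonic accelerating solutions of the steady
Euler-Poisson system in a flat nozzle persist, as classical transonic flows, under
two-dimensional rotational perturbations of the entrance data. We give a short and
self-contained proof of their theorem. The linearized problem is reduced to one equation
for the horizontal velocity, with no boundary condition, and this equation is shown to be
coercive for a suitable inner product on $H^3$. Galerkin's method then gives existence and
regularity together, and one contraction solves the nonlinear problem. No singular
perturbation or extension of the nozzle past its exit is needed. The proof also removes
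the assumption that the background momentum density is small or large.
\end{abstract}

\keywords{Euler-Poisson system, smooth transonic flow, Keldysh type, coercivity, sonic interface}
\subjclass[2020]{35M10, 35Q35, 76H05, 76N10}
\maketitle
\tableofcontents

\section{Introduction and Main theorems}

\subsection{Introduction}
A steady flow of electrons through ions of constant density $\bar\rho_I>0$ is governed by
the Euler-Poisson system
\begin{equation*}
\left\{
\begin{aligned}
&\nabla\cdot(\rho\bu)=0,\\
&\nabla\cdot(\rho\bu\otimes\bu)+\nabla p=\rho\nabla\Phi,\\
&\nabla\cdot(\rho\mathscr B\bu)=\rho\bu\cdot\nabla\Phi,\\
&\Delta\Phi=\rho-\bar\rho_I.
\end{aligned}\right.
\end{equation*}
Here $\rho$ is the density, $\bu=(u_1,u_2)$ the velocity, $\Phi$ the electric potential,
and $p=S\rho^\gam$ the pressure, with $\gam>1$. We refer to $S>0$ as the entropy. The sound
speed, the Bernoulli function and the Mach number are
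\[
c=\sqrt{\gam S\rho^{\gam-1}},\qquad
\mathscr B=\frac{|\bu|^2}{2}+\frac{c^2}{\gam-1},\qquad M=\frac{|\bu|}{c}.
\]
As in \cite{BDX}, we consider planar flows with $\rho>0$, $u_1>0$ and $\mathscr B=\Phi$.
With $\rx=(x_1,x_2)$ and $\der_i=\der/\der x_i$, the system then reads
\begin{equation}\label{EP}
\left\{
\begin{aligned}
&\nabla\cdot(\rho\bu)=0,\qquad \rho\bu\cdot\nabla S=0,\qquad
\der_1u_2-\der_2u_1=\frac{\rho^{\gam-1}\der_2S}{(\gam-1)u_1},\\
&\frac{|\bu|^2}{2}+\frac{\gam S\rho^{\gam-1}}{\gam-1}=\Phi,\qquad
\Delta\Phi=\rho-\bar\rho_I.
\end{aligned}\right.
\end{equation}

Bae, Duan and Xie \cite{BDX} constructed classical solutions of \eqref{EP} that pass from
$M<1$ to $M>1$ in a flat nozzle, by perturbing the one-dimensional flows found in
\cite{LuoXin}. Our purpose is to give a simpler proof of their result.

Smooth transonic flows need not be stable, as Morawetz \cite{Morawetz} showed for flows
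past a profile. For accelerating nozzle flows the linearized potential equation is of
Keldysh type. Kuz'min \cite{Kuzmin} recognized that the acceleration gives the right sign
in the energy estimates for this equation and its derivatives, and he solved it by adding
a third order term $\varepsilon\der_1^3$. The proof in \cite{BDX} builds on this method.
After a Helmholtz decomposition of $\bu$, the mixed type equation is singularly perturbed
and is extended to a longer nozzle, at whose exit it is elliptic again. The $H^2$, $H^3$
and $H^4$ bounds are derived one after another with cut-off functions, and two nested
applications of Schauder's theorem give the nonlinear solution. The same authors later
developed the singular perturbation and the extension into a general linear theory, and
derived the stability result from it \cite{BDX2}. Weng and Xin \cite{WX1,WX2} also use a
singular perturbation, together with a deformation-curl decomposition, for a quasi
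two-dimensional Euler model and for the Euler system with an external force.

We work with the perturbations $v$, $w$ and $\Psi$ of $u_1$, $u_2$ and $\Phi$, and rely on
three observations.
\begin{itemize}
\item[(1)] In the energy identity for $\der_1^j\der_2^l(v,w)$, the only boundary term of
the wrong sign is the entrance integral of $(\der_1^j\der_2^lw)^2$. For $j=0$ it is
prescribed. For $j\ge1$ the vorticity equation turns it into the entrance integral of
$(\der_1^{j-1}\der_2^{l+1}v)^2$, which has the right sign in another of these identities.
A weighted sum of the identities is therefore coercive in $H^3$.
\item[(2)] In the linear problem, $v$ determines $w$ and $\Psi$, and $v$ itself is subject
to no boundary condition. So Galerkin's method can be run directly in $H^3$.
\item[(3)] The same sum controls the $H^3$ norm of $v$ on the entrance. This is exactly
what is needed to express the entropy through $(v,w,\Psi)$ without losing a derivative in
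the vorticity. One iteration is then enough.
\end{itemize}

Several ingredients are borrowed. The basic identity is that of Friedrichs' symmetric
positive systems \cite{Friedrichs}, and the role of the acceleration is as in
\cite{Kuzmin}. Using a power of the background density as a weight, the pseudo momentum
$\bfm$, and the representation of $S$ by a stream function are taken from \cite{BDX}.
Treating the velocity by a divergence-curl system is in the spirit of \cite{WX1}. Galerkin
schemes adapted to a higher order inner product go back to Temam \cite{Temam}, Kato and Lai
\cite{KatoLai} and Kato \cite{Kato}. Combining a bound in a high norm with a contraction in
a low norm is classical \cite{Majda}. Weng and Yang \cite{WY} recently used a first order
energy method, also with boundary traces in the norm, for transonic spiral flows. Their
degeneracy is of Tricomi type, so normal derivatives can be recovered from the equations.
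This is not possible here, and (1) takes its place.

\smallskip
We now describe the one-dimensional flows. Fix $J>0$ and $S_0>0$, set
\[
u_s:=(\gam S_0J^{\gam-1})^{\frac1{\gam+1}},\qquad
\zeta_0:=\frac{J}{\bar\rho_Iu_s},\qquad \ell:=\sqrt{u_s^3/J},
\]
and assume that $\zeta_0>1$. For a positive function $\bar u(x_1)$, put
\begin{equation}\label{bg}
\kappa:=\frac{\bar u}{u_s},\quad \bar\bu:=(\bar u,0),\quad \bar\rho:=\frac J{\bar u},\quad
\bar c^2:=u_s^2\kappa^{1-\gam},\quad \bar\Phi:=\frac{\bar u^2}{2}+\frac{\bar c^2}{\gam-1}.
\end{equation}
Then $(\bar\rho,\bar\bu,S_0,\bar\Phi)$ solves \eqref{EP}, with $\bar\Phi'=\bar E$, if
\begin{equation}\label{ode}
(\bar u^2-\bar c^2)\bar u'=\bar u\bar E,\qquad \bar E'=\bar\rho-\bar\rho_I.
\end{equation}
The accelerating trajectory of \eqref{ode} through the sonic state $(u_s,0)$ is
\begin{gather*}
\Tac:=\{(u,E):E^2=2Ju_s\cF(u/u_s),\ (u-u_s)E\ge0\},\\
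\text{where}\quad
\cF(\kappa):=\int_1^\kappa\Big(1-\frac t{\zeta_0}\Big)\big(1-t^{-\gam-1}\big)\,dt.
\end{gather*}

\begin{lemma}[cf.\ \cite{LuoXin,BDX}]\label{lem:1d}
The function $\cH(t):=t^\gam\sqrt{2\cF(t)}/|t^{\gam+1}-1|$ extends to a smooth positive
function on $(0,\zeta_0)$. Let $(u_0,E_0)\in\Tac$ with $u_0<u_s$. As long as
$\kappa<\zeta_0$, the solution of \eqref{ode} that starts at $(u_0,E_0)$ and follows $\Tac$
is given by
\begin{equation}\label{kappa}
\kappa'=\ell^{-1}\cH(\kappa),\qquad \kappa(0)=u_0/u_s.
\end{equation}
In particular, it is smooth, $\bar u'>0$, and $\bar u=u_s$ at exactly one point $l_s$.
\end{lemma}

\begin{proof}
The function $\cF$ is positive on $(0,\zeta_0)\setminus\{1\}$, with $\cF(1)=\cF'(1)=0$ and
$\cF''(1)>0$. Hence $\cF(t)/(t^{\gam+1}-1)^2$ is smooth and positive on $(0,\zeta_0)$. On
$\Tac$ we have $\bar E=\sqrt{Ju_s}\,(\kappa-\kappa^{-\gam})\cH(\kappa)$. For $\kappa\ne1$,
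the first equation of \eqref{ode} is therefore \eqref{kappa}, and the second follows by
differentiating $\bar E^2=2Ju_s\cF(\kappa)$. The point $\kappa=1$ is covered by continuity.
\end{proof}

We call \eqref{bg}, with $\kappa$ given by \eqref{kappa}, the \emph{background solution}.

\subsection{Main theorems}
Let $\Om_L:=(0,L)\times(-1,1)$. Its entrance, walls and exit are
$\Gamma_0:=\{0\}\times[-1,1]$, $\Gamma_w:=(0,L)\times\{\pm1\}$ and
$\Gamma_L:=\{L\}\times[-1,1]$. The norm of a vector valued function is the sum of the norms
of its components.

\begin{problem}\label{prob}
Given functions $S_\en$, $E_\en$ and $w_\en$ on $[-1,1]$, find
$\rho,\bu,S\in C^1(\overline{\Om_L})$ and $\Phi\in C^2(\overline{\Om_L})$, with
$\rho,u_1,S>0$, that satisfy \eqref{EP} in $\Om_L$ and
\begin{equation*}
\begin{aligned}
u_2=w_\en,\quad S=S_\en,\quad \der_1\Phi=E_\en\quad&\text{on }\Gamma_0,\\
u_2=0,\quad\der_2\Phi=0\quad&\text{on }\Gamma_w,\\
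\Phi=\bar\Phi\quad&\text{on }\Gamma_L.
\end{aligned}
\end{equation*}
\end{problem}

The size of the perturbation is measured by
\[
\sigma:=\|S_\en-S_0\|_{C^4([-1,1])}+\|E_\en-E_0\|_{C^4([-1,1])}+\|w_\en\|_{C^5([-1,1])}.
\]

\begin{condition}\label{cond}
At $x_2=\pm1$, the functions $S_\en'$, $S_\en'''$, $E_\en'$, $E_\en'''$, $w_\en$,
$w_\en''$ and $w_\en^{(4)}$ vanish.
\end{condition}

\begin{theorem}\label{thm1}
For $\gam>1$ and $\zeta_0>1$, there is a constant $d\in(0,\min\{1,\zeta_0-1\})$, depending
only on $(\gam,\zeta_0)$, with the following property. Let $S_0>0$ and $J>0$ be arbitrary,
and let $(u_0,E_0)\in\Tac$ and $L$ satisfy
\begin{equation}\label{nearsonic}
1-d\le\frac{u_0}{u_s}<1<\frac{\bar u(L)}{u_s}\le1+d.
\end{equation}
Then there are positive constants $\bar\sigma$, $r_*$ and $C$, depending only on
$(\gam,\zeta_0,S_0,E_0,J,L)$, such that the following statements hold whenever Condition
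\ref{cond} is satisfied and $\sigma\le\bar\sigma$.
\begin{itemize}
\item[(a)] Problem \ref{prob} has a solution with
\begin{equation}\label{mainest}
\|(\rho-\bar\rho,\bu-\bar\bu)\|_{H^3(\Om_L)}+\|(S-S_0,\Phi-\bar\Phi)\|_{H^4(\Om_L)}\le C\sigma.
\end{equation}
\item[(b)] It is the only solution with
$\|(\bu-\bar\bu,\Phi-\bar\Phi)\|_{C^1(\overline{\Om_L})}\le r_*$. In particular, it is the
only one that satisfies \eqref{mainest}.
\item[(c)] There is a function $\fsn:[-1,1]\to(0,L)$ such that $M<1$, $M=1$ or $M>1$
according as $x_1<\fsn(x_2)$, $x_1=\fsn(x_2)$ or $x_1>\fsn(x_2)$. It satisfies
\[
\|\fsn-l_s\|_{H^2((-1,1))}+\|\fsn-l_s\|_{C^1([-1,1])}\le C\sigma.
\]
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{thm1} contains \cite[Theorem 1]{BDX}, where $J$ must be sufficiently small or
sufficiently large, and $d$ may depend on $S_0$ and $J$ as well. By \eqref{kappa},
condition \eqref{nearsonic} allows lengths up to $\ell\int_{1-d}^{1+d}dt/\cH(t)$. Since
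$\ell$ is proportional to $J^{(\gam-2)/(\gam+1)}$, arbitrarily long nozzles are covered,
for suitable $J$, whenever $\gam\ne2$.
\end{remark}

The formulation in \cite[Theorem 2]{BDX}, in terms of a Helmholtz decomposition, follows
from Theorem \ref{thm1}. Put $\nabla^\perp:=(\der_2,-\der_1)$ and
$\bar\varphi:=\int_0^{x_1}\bar u\,dt$.

\begin{theorem}\label{thm2}
Under the assumptions of Theorem \ref{thm1}, and after adjusting $\bar\sigma$ and $C$,
there is exactly one $(\varphi,\phi,\Phi,S)$, normalized by $\varphi(0,-1)=0$, such that
\begin{itemize}
\item[(i)] $\bu=\nabla\varphi+\nabla^\perp\phi$, $S$ and $\Phi$ solve Problem \ref{prob},
with $\rho$ determined by $\mathscr B=\Phi$;
\item[(ii)] $\der_1\phi=0$ on $\Gamma_0$, and $\phi=0$ on $\Gamma_w\cup\Gamma_L$;
\item[(iii)] $\|(\varphi-\bar\varphi,\phi,\Phi-\bar\Phi,S-S_0)\|_{H^4(\Om_L)}\le C\sigma$.
\end{itemize}
The flow is that of Theorem \ref{thm1}. Moreover, $\der_2\varphi=w_\en$ on $\Gamma_0$ and
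$\der_2\varphi=0$ on $\Gamma_w$.
\end{theorem}

Section \ref{sec:prep} rewrites Problem \ref{prob} as a system for $(v,w,\Psi)$. Sections
\ref{sec:key} and \ref{sec:lin} solve the corresponding linear problem, and Section
\ref{sec:proof} proves the two theorems.

\section{Preparations to prove Theorem \ref{thm1}}\label{sec:prep}

From now on \eqref{nearsonic} is assumed, with $d$ to be fixed in Lemma \ref{lem:d}. Unless
stated otherwise, constants and smallness thresholds depend only on
$(\gam,\zeta_0,S_0,E_0,J,L)$.

\subsection{Reflection and function spaces}
Let $\T:=\R/4\mathbb Z$ and $Q:=(0,L)\times\T$. We call a function on $\T$ or $Q$
\emph{even} or \emph{odd} if it is so under the reflection $x_2\mapsto2-x_2$, which fixes
the two points $\pm1$ of $\T$. By Condition \ref{cond}, $S_\en$ and $E_\en$ extend to even
functions in $C^4(\T)$, and $w_\en$ extends to an odd function in $C^5(\T)$.

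We write $\|\cdot\|_n$ for the norm of $H^n(Q)$ and $[\,\cdot\,]_n$ for that of $H^n(\T)$.
For a function $g$ on $Q$, $[g]_n$ means $[g(0,\cdot)]_n$. We use two groups of textbook
facts (see \cite[Chapters 4, 5 and 13]{Taylor}).
\begin{itemize}
\item[(F1)] $H^2(Q)\subset C^0(\overline Q)$, $H^1(Q)\subset L^4(Q)$, and
$\int_\T\sup_{x_1}g^2\,dx_2\le C\|g\|_1^2$. The spaces $H^2(Q)$, $H^3(Q)$ and $H^3(\T)$ are
algebras. Composition with a smooth function preserves boundedness in these spaces,
provided the values stay in a compact subset of its domain.
\item[(F2)] Let $q\ge0$ be smooth on $\overline Q$, $n\ge0$, $f\in H^n(Q)$ and
$e\in H^{n+2}(\T)$. Then the problem
\[
-\Delta\Psi+q\Psi=f\ \text{ in }Q,\qquad\der_1\Psi(0,\cdot)=e,\qquad\Psi(L,\cdot)=0
\]
has a unique solution in $H^2(Q)$, and $\|\Psi\|_{n+2}\le C(n,q,L)(\|f\|_n+[e]_{n+2})$.
\end{itemize}
Note that $Q$ has no corners, so (F2) requires no compatibility condition.

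For $U=(v,w,\Psi)$, define
\[
\cN_n(U):=\|v\|_n+\|w\|_n+[v]_n+[w]_n+\|\Psi\|_{n+1}.
\]
The space $\{\cN_3<\infty\}$ is a Hilbert space under an equivalent norm. We call $U$
\emph{symmetric} if $v$ and $\Psi$ are even and $w$ is odd, and we set
\[
\cA_r:=\{U\text{ symmetric}:\|U\|_{W^{1,\infty}(Q)}\le r\}.
\]
Throughout, $r$ and $\sigma$ are small, and no constant $C$ depends on them. With
$U\in\cA_r$ we associate
\begin{equation}\label{fields}
\begin{gathered}
\bu:=(\bar u+v,w),\qquad\Phi:=\bar\Phi+\Psi,\\
c^2:=(\gam-1)\big(\Phi-\tfrac12|\bu|^2\big),\qquad\bfm=(m_1,m_2):=c^{\frac2{\gam-1}}\bu.
\end{gathered}
\end{equation}

\subsection{The entropy as a function of $U$}
For $U\in\cA_r$, define
\[
\mu(x_1):=\frac12\int_{-1}^1m_1(x_1,t)\,dt,\qquad
\vartheta(\rx):=-1+\frac1{\mu(x_1)}\int_{-1}^{x_2}m_1(x_1,t)\,dt.
\]
For $U=0$ the function $m_1$ is a positive constant. Hence
$\der_2\vartheta=m_1/\mu\in[\frac12,2]$ for small $r$, and we may define
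\[
\vartheta_0:=\vartheta(0,\cdot),\qquad Y:=\vartheta_0^{-1}\circ\vartheta,\qquad
S^U:=S_\en(Y).
\]
Since $m_1$ is even, $\vartheta-x_2$ and $Y-x_2$ are periodic and odd. So $S^U$ is an even
function on $Q$, and
\begin{equation}\label{gradS}
\nabla S^U=G(Y)\nabla\vartheta,\qquad\text{where } G:=S_\en'/\vartheta_0'.
\end{equation}
We put $\tau^U:=(S^U-S_0,\der_2S^U)$.

\begin{lemma}\label{lem:S}
Let $U,\tilde U\in\cA_r$.
\begin{itemize}
\item[(a)] If $U\in C^1(\overline{\Om_L})$ and $\nabla\cdot\bfm=0$, then $S^U$ is the only
solution in $C^1(\overline{\Om_L})$ of $\bu\cdot\nabla S=0$ with $S=S_\en$ on $\Gamma_0$.
\item[(b)] $|\tau^U|\le C\sigma$, and
$\|\tau^U-\tau^{\tilde U}\|_0\le C\sigma\cN_0(U-\tilde U)$.
\item[(c)] If $\cN_3(U)\le1$, then $\|\tau^U\|_3\le C\sigma$. If also $\nabla\cdot\bfm=0$,
then $\|S^U-S_0\|_4\le C\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $\nabla\cdot\bfm=0$ and $m_2=0$ on $\Gamma_w$, the function $\mu$ is constant and
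\begin{equation}\label{stream}
\nabla\vartheta=\mu^{-1}(-m_2,m_1).
\end{equation}
The map $\rx\mapsto(x_1,Y)$ is a $C^1$ diffeomorphism of $\overline{\Om_L}$ that fixes the
points of $\Gamma_0$. By \eqref{stream}, it transforms $\bu\cdot\nabla$ into $u_1\der_1$.
This proves (a).

(b) The first bound follows from \eqref{gradS}. For $Z\in\{\vartheta,Y\}$, each
$Z(x_1,\cdot)$ is a diffeomorphism of $\T$ with derivative at least $\frac14$. Therefore
\begin{equation}\label{cov}
\|g(Z)\|_0\le C[g]_0\quad\text{for }g\in L^2(\T).
\end{equation}
Let a tilde mark the quantities built from $\tilde U$, and write
$\delta g:=g-\tilde g$. From $|\delta m_1|\le C|\delta U|$ and the definition of
$\vartheta$, we obtain
\[
\|\delta\vartheta\|_0+\|\der_2\delta\vartheta\|_0+[\delta\vartheta_0]_1\le C\cN_0(\delta U),
\qquad[\delta G]_0\le C\sigma\cN_0(\delta U).
\]
The identity
$\vartheta_0(Y)-\vartheta_0(\tilde Y)=\delta\vartheta-(\delta\vartheta_0)(\tilde Y)$ and
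\eqref{cov} give $\|\delta Y\|_0\le C\cN_0(\delta U)$. As $S_\en$ and $G$ have Lipschitz
constants at most $C\sigma$, \eqref{gradS} yields
\[
|\tau^U-\tau^{\tilde U}|\le C\sigma\big(|\delta Y|+|\der_2\delta\vartheta|\big)
+C|(\delta G)(\tilde Y)|.
\]
Applying \eqref{cov} once more proves (b).

(c) By (F1), $\|\bfm\|_3+[\bfm]_3\le C$. Integration in $x_2$ preserves $H^3$ bounds, so
\[
\|\vartheta-x_2\|_3+\|\der_2\vartheta\|_3+[\vartheta_0']_3\le C,\qquad[G]_3\le C\sigma.
\]
If $Z\in\{\vartheta,Y\}$ satisfies $\|Z-x_2\|_3\le C$, then
\begin{equation}\label{comp}
\|g(Z)\|_3\le C[g]_3\quad\text{for }g\in H^3(\T).
\end{equation}
Indeed, the third derivatives of $g(Z)$ are sums of terms $g'''(Z)(DZ)^3$,
$g''(Z)\,DZ\,D^2Z$ and $g'(Z)D^3Z$. Here $DZ$, $g'$ and $g''$ are bounded, and \eqref{cov}
applies to $g'''$.

The function $g=\vartheta_0^{-1}-{\rm id}$ is bounded in $C^3(\T)$, because $\vartheta_0'$
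is bounded in $C^2(\T)$ and $\vartheta_0'\ge\frac12$. Since $Y=\vartheta+g(\vartheta)$,
\eqref{comp} gives $\|Y-x_2\|_3\le C$. We can now use \eqref{comp} with $Z=Y$ to get
$\|S^U-S_0\|_3+\|G(Y)\|_3\le C\sigma$. The first claim follows from \eqref{gradS}, and the
second from \eqref{gradS} and \eqref{stream}.
\end{proof}

\subsection{The boundary value problem for $U$}
Let $U\in\cA_r$, and let $S$ be close to $S_0$. The law $\mathscr B=\Phi$ means that
\begin{equation}\label{rho}
\rho=\big(c^2/(\gam S)\big)^{\frac1{\gam-1}},
\end{equation}
with $c^2$ as in \eqref{fields}. Then $\bfm=(\gam S)^{1/(\gam-1)}\rho\bu$. So, for classical
solutions, the other equations of \eqref{EP} are equivalent to $\bu\cdot\nabla S=0$
together with
\begin{equation}\label{three}
\nabla\cdot\bfm=0,\qquad
\der_1w-\der_2v=\omega:=\frac{c^2\,\der_2S}{\gam(\gam-1)Su_1},\qquad
\Delta\Psi=\rho-\bar\rho.
\end{equation}
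Given the second of these equations, the first is equivalent to
\begin{equation}\label{cont}
(u_1^2-c^2)\der_1u_1+2u_1u_2\der_2u_1-(c^2-u_2^2)\der_2u_2=\bu\cdot\nabla\Phi-u_1u_2\omega.
\end{equation}
Define
\[
k^U:=\frac{u_1^2-c^2}{c^2-u_2^2},\qquad b^U:=\frac{2u_1u_2}{c^2-u_2^2},
\]
and the background coefficients
\[
\bar k:=\kappa^{\gam+1}-1,\qquad a:=(\gam\kappa^{\gam+1}+1)\frac{\kappa'}{\kappa},\qquad
\beta:=\frac J{\bar c^2},\qquad c_0:=\frac{\bar\rho}{\bar c^2}.
\]
For $U=0$ we have $(k^U,b^U)=(\bar k,0)$. Given functions $k$ and $b$ on $Q$, let
$\fL=(\fL_1,\fL_2,\fL_3)$ be the linear operator
\begin{equation}\label{L}
\begin{aligned}
\fL_1U&:=k\der_1v+b\der_2v+av-\der_2w-\bar\rho^{-1}\der_1(\beta\Psi),\\
\fL_2U&:=\der_1w-\der_2v,\\
\fL_3U&:=-\Delta\Psi+c_0\Psi-\beta v.
\end{aligned}
\end{equation}
We write $\fL^U$ for $\fL$ when $(k,b)=(k^U,b^U)$. Dividing \eqref{cont} by $c^2-u_2^2$, we
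see that \eqref{three} is equivalent to $\fL^UU=\mathbf F:=(F_1,F_2,F_3)$, where
\begin{align*}
F_1&:=\frac{\bu\cdot\nabla\Phi-(u_1^2-c^2)\bar u'-u_1u_2\omega}{c^2-u_2^2}
+av-\bar\rho^{-1}\der_1(\beta\Psi),\\
F_2&:=\omega,\qquad F_3:=c_0\Psi-\beta v-(\rho-\bar\rho).
\end{align*}

We regard $\mathbf F$ as a function of $x_1$, $z:=(v,w,\Psi,\nabla\Psi)$ and
$\tau:=(S-S_0,\der_2S)$. It is smooth for small $(z,\tau)$, and
\begin{equation}\label{quad}
\mathbf F(x_1,0,0)=0,\qquad D_z\mathbf F(x_1,0,0)=0.
\end{equation}
To check this, take $\tau=0$, so that $\omega=0$. Up to errors $O(|z|^2)$, we have
$c^2-\bar c^2=(\gam-1)(\Psi-\bar uv)$, hence $\rho-\bar\rho=c_0\Psi-\beta v$, and by
\eqref{ode}
\begin{align*}
\bu\cdot\nabla\Phi-(u_1^2-c^2)\bar u'
&=\big(\bar E-(\gam+1)\bar u\bar u'\big)v+\bar u\der_1\Psi+(\gam-1)\bar u'\Psi\\
&=\bar c^2\big(-av+\bar\rho^{-1}\der_1(\beta\Psi)\big).
\end{align*}

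Set $\bff^U:=\mathbf F(x_1,z,\tau^U)$. For $U\in\cA_r$, the functions $k^U,f_1^U,f_3^U$ are
even, and $b^U,f_2^U$ are odd. The problem to be solved is
\begin{gather}
\fL^UU=\bff^U\quad\text{in }Q,\label{NL}\\
w(0,\cdot)=w_\en,\qquad\der_1\Psi(0,\cdot)=E_\en-E_0,\qquad\Psi(L,\cdot)=0.\label{BC}
\end{gather}

\begin{lemma}\label{lem:equiv}
\begin{itemize}
\item[(a)] If $U\in\cA_r$ solves \eqref{NL}--\eqref{BC} and $\cN_3(U)<\infty$, then
\eqref{fields}, \eqref{rho} and $S=S^U$ define a solution of Problem \ref{prob}.
\item[(b)] Let $(\rho,\bu,S,\Phi)$ solve Problem \ref{prob}, and suppose that
$U=(\bu-\bar\bu,\Phi-\bar\Phi)$ satisfies $\|U\|_{C^1(\overline{\Om_L})}\le r$. Then the
symmetric extension of $U$ lies in $\cA_r$, has $\Psi\in H^2(Q)$, and solves
\eqref{NL}--\eqref{BC} almost everywhere. Moreover, $S=S^U$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $\bu\in C^1$ and $\Phi\in C^2$, and \eqref{three} holds. Lemma \ref{lem:S}(a)
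supplies the equation and the entrance condition for $S$. The conditions on $\Gamma_w$
follow from the symmetry.

(b) The extension is Lipschitz because $w=0$ on $\Gamma_w$, and $\Psi\in H^2(Q)$ because
$\der_2\Psi=0$ there. Since \eqref{three} holds in $\Om_L$, Lemma \ref{lem:S}(a) gives
$S=S^U$. So \eqref{NL} holds in $\Om_L$, and by symmetry almost everywhere in $Q$.
\end{proof}

\section{The key estimate}\label{sec:key}

\subsection{Preliminary}
Lemma \ref{lem:1d}, condition \eqref{nearsonic} and the formula $\bar\rho=J/(u_s\kappa)$
give
\begin{equation}\label{signs}
(\bar\rho\bar k)'=a\bar\rho>0,\quad\bar\rho'<0,\quad\bar k'>0\quad\text{on }[0,L],
\qquad\bar k(0)<0<\bar k(L).
\end{equation}
The smallness of $d$ is needed only for the next inequality, which controls the coupling
with the Poisson equation.

\begin{lemma}\label{lem:d}
Let $\Lambda:=1+L\max_{[0,L]}|\beta'/\beta|$. If $d$ is small, depending only on
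$(\gam,\zeta_0)$, then $L\Lambda\beta^2\le\frac14a\bar\rho$ on $[0,L]$.
\end{lemma}

\begin{proof}
By \eqref{bg} and \eqref{kappa},
\[
L=\ell\int_{\kappa(0)}^{\kappa(L)}\frac{dt}{\cH(t)},\qquad
\frac{\beta'}{\beta}=\frac{(\gam-1)\cH(\kappa)}{\ell\kappa},\qquad
\frac{a\bar\rho}{\beta^2}=\ell\,\frac{(\gam\kappa^{\gam+1}+1)\cH(\kappa)}{\kappa^{2\gam}}.
\]
For $d\le\frac12\min\{1,\zeta_0-1\}$, there is thus a constant $C_0=C_0(\gam,\zeta_0)$ with
$L\le C_0d\ell$, $|\beta'/\beta|\le C_0/\ell$ and $a\bar\rho/\beta^2\ge\ell/C_0$. It
suffices to require $4C_0^2d(1+C_0^2d)\le1$.
\end{proof}

We fix such a $d$. In this section and the next, $\fL$ is the operator \eqref{L} with
general coefficients $k$ and $b$, and no symmetry is assumed. For $U=(v,w,\Psi)$ with
$\Psi(L,\cdot)=0$, put
\[
\cD_n=\cD_n(U):=\|\fL_2U\|_n+\|\fL_3U\|_n+[w]_n+[\der_1\Psi]_4.
\]
By (F2),
\begin{equation}\label{ell}
\|\Psi\|_{n+2}\le C(\|v\|_n+\cD_n)\quad\text{for }n=0,1,2.
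\end{equation}

\subsection{A priori $L^2$-estimate}
For $V,W\in H^1(Q)$, set
\[
X(V,W):=\|V\|_0^2+\|W\|_0^2+[V]_0^2.
\]

\begin{lemma}\label{lem:L2}
There are positive constants $\delta_0$, $\lambda$ and $C$ such that the following
statements hold if $\|(k-\bar k,b)\|_{W^{1,\infty}(Q)}\le\delta_0$.
\begin{itemize}
\item[(a)] For all $V,W\in H^1(Q)$,
\begin{multline*}
\int_Q\bar\rho V(k\der_1V+b\der_2V+aV-\der_2W)\,d\rx\\
\ge\frac14\int_Qa\bar\rho V^2\,d\rx+2\lambda X(V,W)
-C\big([W]_0^2+\|\der_1W-\der_2V\|_0^2\big).
\end{multline*}
\item[(b)] For all $U\in H^1(Q)\times H^1(Q)\times H^2(Q)$ with $\Psi(L,\cdot)=0$,
\begin{gather}
\int_Q\bar\rho\,v\,\fL_1U\,d\rx\ge\lambda X(v,w)-C\cD_0^2,\label{coer0}\\
\cN_0(U)\le C(\|\fL_1U\|_0+\cD_0).\label{low}
\end{gather}
\end{itemize}
\end{lemma}

\begin{proof}
(a) Add $\int_Q\bar\rho W(\der_1W-\der_2V)\,d\rx$ to the left-hand side. The mixed terms
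combine to $-\der_2(\bar\rho VW)$, whose integral is zero. After integration by parts, the
sum equals
\[
\frac12\int_Q\Big\{\big(2a\bar\rho-\der_1(\bar\rho k)-\bar\rho\der_2b\big)V^2
-\bar\rho'W^2\Big\}\,d\rx
+\frac12\int_\T\bar\rho\,(kV^2+W^2)\,dx_2\,\bigg|_{x_1=0}^{x_1=L}.
\]
By \eqref{signs}, for small $\delta_0$ we have
\[
2a\bar\rho-\der_1(\bar\rho k)-\bar\rho\der_2b\ge\tfrac34a\bar\rho,\qquad
k(0,\cdot)\le\tfrac12\bar k(0)<0,\qquad k(L,\cdot)>0.
\]
So the sum is at least $\frac14\int_Qa\bar\rho V^2\,d\rx+3\lambda X(V,W)-C[W]_0^2$ for some
$\lambda>0$. The added term is at most $\lambda\|W\|_0^2+C\|\der_1W-\der_2V\|_0^2$.

(b) Since $\Psi(L,\cdot)=0$, we have $\|\Psi\|_0\le L\|\der_1\Psi\|_0$ and
$[\Psi]_0\le\sqrt L\,\|\der_1\Psi\|_0$. Multiplying $\fL_3U$ by $\Psi$ and integrating gives
\[
\|\der_1\Psi\|_0^2\le\big(\|\beta v\|_0+\|\fL_3U\|_0\big)\|\Psi\|_0+[\der_1\Psi]_0[\Psi]_0.
\]
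Hence $\|\der_1\Psi\|_0\le L\|\beta v\|_0+C\cD_0$. By Lemma \ref{lem:d},
\[
\Big|\int_Qv\,\der_1(\beta\Psi)\,d\rx\Big|\le\Lambda\|\beta v\|_0\|\der_1\Psi\|_0
\le\frac14\int_Qa\bar\rho v^2\,d\rx+\lambda\|v\|_0^2+C\cD_0^2.
\]
Together with (a) for $(V,W)=(v,w)$, this proves \eqref{coer0}. The estimate \eqref{low}
follows from \eqref{coer0}, the Cauchy-Schwarz inequality and \eqref{ell}.
\end{proof}

\subsection{Coercivity in $H^3$}
List the multi-indices $\alpha=(j,l)$ with $|\alpha|\le3$ as $\alpha^0,\dots,\alpha^9$,
first by increasing length and then by increasing $j$:
\[
(0,0);\quad(0,1),(1,0);\quad(0,2),(1,1),(2,0);\quad(0,3),(1,2),(2,1),(3,0).
\]
Write $\der^\alpha=\der_1^j\der_2^l$. For each $\theta>0$, the formula
\begin{equation}\label{ip}
\langle g,h\rangle:=\sum_{i=0}^9\theta^i\int_Q\bar\rho\,\der^{\alpha^i}g\,\der^{\alpha^i}h\,d\rx
\end{equation}
defines an inner product on $H^3(Q)$ equivalent to the usual one.

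\begin{proposition}\label{prop:key}
There are positive constants $\theta$, $\delta_1$, $\lambda_1$ and $C$ such that, if
$\|(k-\bar k,b)\|_3\le\delta_1$, then
\[
\langle\fL_1U,v\rangle\ge\lambda_1\cN_3(U)^2-C\cD_3(U)^2
\]
for every $U=(v,w,\Psi)\in C^\infty(\overline Q)^3$ with $\Psi(L,\cdot)=0$.
\end{proposition}

\begin{proof}
We take $\delta_1$ small enough for Lemma \ref{lem:L2} to apply. Put
\[
X_i:=X(\der^{\alpha^i}v,\der^{\alpha^i}w),\qquad
I_i:=\int_Q\bar\rho\,\der^{\alpha^i}v\,\der^{\alpha^i}(\fL_1U)\,d\rx.
\]
We claim that, with a constant $C_*$ independent of $\theta$ and $\delta_1$,
\begin{equation}\label{tri}
I_i\ge\lambda X_i-C_*\Big(\sum_{n<i}X_n+\delta_1^2\sum_{n=0}^9X_n+\cD_3^2\Big)
\quad\text{for }0\le i\le9.
\end{equation}
For $i=0$ this follows from \eqref{coer0}. Let $i\ge1$, and write $\alpha=\alpha^i=(j,l)$,
$V=\der^\alpha v$ and $W=\der^\alpha w$.

\smallskip
\textbf{Step 1.} \emph{Interior terms.} Since $\bar k$ depends on $x_1$ only, the Leibniz
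rule gives
\begin{gather*}
\der^\alpha(\fL_1U)=(k\der_1V+b\der_2V+aV-\der_2W)+j\bar k'V+R_\alpha,\\
\|R_\alpha\|_0\le C\big(\|v\|_{|\alpha|-1}+\|\Psi\|_{|\alpha|+1}+\delta_1\|v\|_3\big).
\end{gather*}
The last term accounts for the commutators with $g=k-\bar k$ and $g=b$. These consist of
products $D^ng\,D^{n'}v$ with $n,n'\ge1$ and $n+n'\le4$. By (F1), each product is bounded
in $L^2$ by $C\|g\|_3\|v\|_3$: place the factors in $L^\infty\times L^2$, $L^4\times L^4$
or $L^2\times L^\infty$ for $n=1$, $2$ or $3$, respectively.

By \eqref{ell}, $\|\Psi\|_{|\alpha|+1}\le C(\|v\|_{|\alpha|-1}+\cD_3)$. By our ordering,
$\|v\|_{|\alpha|-1}^2\le\sum_{n<i}X_n$. Also, $j\bar k'\ge0$ by \eqref{signs}, and
$\|\der_1W-\der_2V\|_0=\|\der^\alpha\fL_2U\|_0\le\cD_3$.

\smallskip
\textbf{Step 2.} \emph{The entrance term.} If $j=0$, then $[W]_0\le[w]_3\le\cD_3$. If
$j\ge1$, then $\alpha^{i-1}=(j-1,l+1)$, and the identity $\der_1w=\der_2v+\fL_2U$ gives
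\[
W=\der^{\alpha^{i-1}}v+\der_1^{j-1}\der_2^l(\fL_2U).
\]
The last derivative has order at most two, so its trace is bounded in $L^2(\T)$ by
$C\|\fL_2U\|_3$. In both cases
\[
[W]_0^2\le2X_{i-1}+C\cD_3^2.
\]
Now \eqref{tri} follows from Lemma \ref{lem:L2}(a), Step 1, and the inequality
$|\int_Q\bar\rho VR_\alpha\,d\rx|\le\lambda X_i+C\|R_\alpha\|_0^2$.

\smallskip
\textbf{Step 3.} \emph{Summation.} Fix $\theta:=\min\{\frac12,\frac\lambda{4C_*}\}$.
Multiply \eqref{tri} by $\theta^i$ and add. Since $\sum_{i>n}\theta^i\le2\theta^{n+1}$, we
get
\[
\langle\fL_1U,v\rangle\ge\sum_{n=0}^9\Big(\frac\lambda2\theta^n-2C_*\delta_1^2\Big)X_n
-2C_*\cD_3^2.
\]
Choose $\delta_1$ with $8C_*\delta_1^2\le\lambda\theta^9$. This proves the proposition,
because $\cN_3(U)^2\le C(\sum_nX_n+\cD_3^2)$ by \eqref{ell}.
\end{proof}

\section{The well-posedness of the linear problem}\label{sec:lin}

\begin{proposition}\label{prop:lin}
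Let $\|(k-\bar k,b)\|_3\le\delta_1$. For any $\bff=(f_1,f_2,f_3)\in H^3(Q)^3$,
$h\in H^3(\T)$ and $e\in H^4(\T)$, the problem
\begin{equation}\label{LP}
\fL U=\bff\ \text{ in }Q,\qquad w(0,\cdot)=h,\qquad\der_1\Psi(0,\cdot)=e,\qquad
\Psi(L,\cdot)=0
\end{equation}
has a unique solution with $\cN_3(U)<\infty$, and
\begin{equation}\label{high}
\cN_3(U)\le C\big(\|\bff\|_3+[h]_3+[e]_4\big).
\end{equation}
If $k,f_1,f_3,e$ are even and $b,f_2,h$ are odd, then $U$ is symmetric.
\end{proposition}

\begin{proof}
Uniqueness follows from \eqref{low}. It implies the last statement, because under the
stated parities $(v,-w,\Psi)(x_1,2-x_2)$ solves the same problem. By linearity and density,
it suffices to construct a solution satisfying \eqref{high} when $\bff$, $h$ and $e$ are
smooth.

\smallskip
\textbf{Step 1.} \emph{Test functions.} Let $\eta$ range over the real trigonometric basis
of $L^2(\T)$. Enumerate the products $x_1^\nu\eta(x_2)$, $\nu=0,1,2,\dots$, as
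$\chi_1,\chi_2,\dots$. Their span is dense in $L^2(Q)$. By the Riesz representation
theorem, there are $\xi_n\in H^3(Q)$ with
\begin{equation}\label{riesz}
\langle g,\xi_n\rangle=\int_Qg\chi_n\,d\rx\quad\text{for all }g\in H^3(Q).
\end{equation}
We claim that $\xi_n\in C^\infty(\overline Q)$. The weights in \eqref{ip} do not depend on
$x_2$, so $H^3(Q)$ is the orthogonal sum of the subspaces $H^3((0,L))\,\eta$. These
subspaces are also orthogonal in $L^2(Q)$. If $\chi_n=x_1^\nu\eta$, it follows that
$\xi_n=y(x_1)\eta(x_2)$. By \eqref{riesz}, $y$ is a distributional solution of
\[
\sum_{j=0}^3(-1)^jA_j\big(\bar\rho\,y^{(j)}\big)^{(j)}=x_1^\nu\quad\text{in }(0,L),
\]
where the $A_j$ are constants and $A_3=\theta^9$. This linear ODE has coefficients in
$C^\infty([0,L])$, and its leading coefficient does not vanish on $[0,L]$. Hence
$y\in C^\infty([0,L])$.

\smallskip
\textbf{Step 2.} \emph{Galerkin approximations.} For $v\in C^\infty(\overline Q)$, define
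$U[v]=(v,w,\Psi)$ by setting
\[
w(\rx):=h(x_2)+\int_0^{x_1}(\der_2v+f_2)(t,x_2)\,dt
\]
and taking $\Psi$ from (F2) with $q=c_0$ and $f=\beta v+f_3$. Then $U[v]$ is smooth and
affine in $v$, and it satisfies all of \eqref{LP} except possibly $\fL_1U=f_1$. We look for
$v_N\in\mathcal V_N:={\rm span}\{\xi_1,\dots,\xi_N\}$ such that
\begin{equation}\label{gal}
\langle\fL_1U[v_N]-f_1,\xi\rangle=0\quad\text{for all }\xi\in\mathcal V_N.
\end{equation}
This is a square linear system. For any solution, the choice $\xi=v_N$ and Proposition
\ref{prop:key} show that $U[v_N]$ satisfies \eqref{high}, with $C$ independent of $N$. In
particular, the homogeneous system, which corresponds to $(\bff,h,e)=0$, has only the zero
solution. So \eqref{gal} is solvable.

\smallskip
\textbf{Step 3.} \emph{The limit.} A subsequence of $U[v_N]$ converges weakly in
$\{\cN_3<\infty\}$. The limit $U$ satisfies \eqref{high}, the boundary conditions, and the
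equations $\fL_2U=f_2$ and $\fL_3U=f_3$. By \eqref{riesz} and \eqref{gal},
\[
\int_Q(\fL_1U[v_N]-f_1)\chi_n\,d\rx=0\quad\text{for }n\le N.
\]
Letting $N\to\infty$, we find that $\fL_1U-f_1$ is orthogonal in $L^2(Q)$ to every
$\chi_n$. Thus $\fL_1U=f_1$.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
\textbf{Step 1.} \emph{A difference estimate.} For $i=1,2$, let $U_i\in\cA_r$, and suppose
that $\hat U_i=(\hat v_i,\hat w_i,\hat\Psi_i)\in\cA_r$, with $\hat\Psi_i\in H^2(Q)$,
satisfies $\fL^{U_i}\hat U_i=\bff^{U_i}$ and \eqref{BC}. Then $\hat U_1-\hat U_2$ has zero
boundary data, and
\[
\fL^{U_1}(\hat U_1-\hat U_2)=\bff^{U_1}-\bff^{U_2}
-\big((k^{U_1}-k^{U_2})\der_1\hat v_2+(b^{U_1}-b^{U_2})\der_2\hat v_2,\,0,\,0\big).
\]
Let $z_i:=(U_i,\nabla\Psi_i)$. By \eqref{quad} and Lemma \ref{lem:S}(b), the right-hand
side is bounded pointwise by $C(r+\sigma)|z_1-z_2|+C|\tau^{U_1}-\tau^{U_2}|$, and hence in
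$L^2(Q)$ by $C(r+\sigma)\cN_0(U_1-U_2)$. Moreover,
$\|(k^{U_1}-\bar k,b^{U_1})\|_{W^{1,\infty}(Q)}\le Cr$, so \eqref{low} applies for small
$r$. We can therefore fix $r=r_*$ such that, for all small $\sigma$,
\begin{equation}\label{contr}
\cN_0(\hat U_1-\hat U_2)\le\tfrac12\cN_0(U_1-U_2).
\end{equation}

\textbf{Step 2.} \emph{Existence.} Let $\cK_R:=\{U\text{ symmetric}:\cN_3(U)\le R\}$. For
small $R\le1$, (F1) shows that $\cK_R\subset\cA_{r_*}$ and that
$\|(k^U-\bar k,b^U)\|_3\le\delta_1$ on $\cK_R$. For $U\in\cK_R$, Taylor's formula,
\eqref{quad}, (F1) and Lemma \ref{lem:S}(c) give
\[
\|\bff^U\|_3\le C\big(\|z\|_3^2+\|\tau^U\|_3\big)\le C(R^2+\sigma).
\]
By Proposition \ref{prop:lin}, the equation $\fL^U\hat U=\bff^U$ with the boundary
conditions \eqref{BC} has a unique solution $\hat U$. It is symmetric, and
$\cN_3(\hat U)\le C_1(R^2+\sigma)$ with $C_1$ independent of $R$ and $\sigma$.

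Take $R:=2C_1\sigma$, and take $\bar\sigma$ so small that the smallness conditions above
hold and $C_1R\le\frac12$. Then $U\mapsto\hat U$ maps $\cK_R$ into itself, and by
\eqref{contr} it is a contraction for the norm $\cN_0$. The set $\cK_R$ is complete for
this norm, since it is weakly sequentially compact in $\{\cN_3<\infty\}$. So there is a
fixed point $U\in\cK_R$.

By Lemma \ref{lem:equiv}(a), $U$ defines a solution of Problem \ref{prob}. The bounds on
$\bu$ and $\Phi$ in \eqref{mainest} hold because $\cN_3(U)\le2C_1\sigma$. The bound on $S$
is given by Lemma \ref{lem:S}(c), and the bound on $\rho$ follows from \eqref{rho} and
(F1). This proves (a).

\smallskip
\textbf{Step 3.} \emph{Uniqueness.} Consider two solutions that satisfy the $C^1$ bound in
(b), and let $U_1,U_2\in\cA_{r_*}$ be given by Lemma \ref{lem:equiv}(b). Then \eqref{contr}
holds with $\hat U_i=U_i$, so $U_1=U_2$. The entropies $S^{U_i}$ and the densities
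\eqref{rho} then agree as well. For small $\bar\sigma$, \eqref{mainest} implies the $C^1$
bound by the Sobolev embedding. This proves (b).

\smallskip
\textbf{Step 4.} \emph{The sonic interface.} Let $\Xi:=M^2-1=|\bu|^2/c^2-1$. By (F1),
\[
\|\Xi-\bar k\|_{C^1(\overline Q)}\le C\|\Xi-\bar k\|_3\le C\sigma.
\]
For small $\bar\sigma$, \eqref{signs} gives $\der_1\Xi\ge\frac12\min\bar k'>0$ and
$\Xi(0,\cdot)<0<\Xi(L,\cdot)$. So $\Xi(\cdot,x_2)$ increases through a unique zero
$\fsn(x_2)\in(0,L)$. Since $\bar k(l_s)=0$, we have $|\fsn-l_s|\le C\sigma$. By the
implicit function theorem, $\fsn\in C^1(\T)$ and
\[
\fsn'(x_2)=Z(\fsn(x_2),x_2),\qquad\text{where }Z:=-\der_2\Xi/\der_1\Xi.
\]
By (F1), $\|Z\|_2\le C\sigma$, and so $|\fsn'|\le C\sigma$. For smooth $g$, the chain rule
and the trace inequality in (F1) give $[g(\fsn(\cdot),\cdot)]_1\le C\|g\|_2$. By density
this also holds for $g=Z$. Hence $[\fsn']_1\le C\sigma$, which completes the proof of (c).
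\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take the solution on $Q$ constructed above. Its vorticity $\omega=\der_1w-\der_2v$ is odd,
and $\|\omega\|_2\le C\sigma$. Let $\phi$ be given by (F2) with $q=0$, $f=\omega$ and
$e=0$. Then $\|\phi\|_4\le C\sigma$, and $\phi$ is odd by uniqueness, so (ii) holds. The
field $\bu-\nabla^\perp\phi$ is curl free in the rectangle $\Om_L$. It therefore equals
$\nabla\varphi$ for a unique $\varphi$ with $\varphi(0,-1)=0$. This gives (i), and (iii)
follows from \eqref{mainest}. The boundary values of $\der_2\varphi=u_2+\der_1\phi$ follow
from (ii).

Conversely, for small $\bar\sigma$, (i), (iii) and Theorem \ref{thm1}(b) determine
$(\bu,S,\Phi)$. The equation $-\Delta\phi=\der_1u_2-\der_2u_1$ and (ii) then determine
$\phi$, and hence $\varphi$.
\end{proof}

\end{document}
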